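\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\sharpP}{\textup{\#P}}

\title{A short proof that approximating the chromatic polynomial\\
is as hard as computing it exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bencs, Huijben and Regts proved that approximating the modulus or the argument
of the chromatic polynomial of a planar graph is \sharpP-hard at every non-real
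algebraic point $q$ with $|q-1|>1$ or $\Re(q)>3/2$. We give a short proof of
this theorem.

Our reduction uses a fixed finite set of gadgets. At each step the approximation
oracle selects gadgets that halve a certain vector in $\C^2$. This replaces both
the construction of exponentially accurate gadgets and the search in the complex
plane of the original proof. Lattice reduction is replaced by rounding to the
nearest integer. Beyond textbook facts, we use only Vertigan's theorem that
exact evaluation is \sharpP-hard.
\end{abstract}

\section{Introduction}

The complexity of evaluating the chromatic polynomial exactly has long been
understood. Jaeger, Vertigan and Welsh~\cite{JVW} showed that the problem is
\sharpP-hard at each algebraic point other than $0$, $1$ and $2$, and
Vertigan~\cite{Vertigan} reached the same conclusion for planar inputs.
Goldberg and Jerrum~\cite{GJ} later found that at many real points even the sign
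of the Tutte polynomial is \sharpP-hard to determine. Their method is a binary
search, guided by the oracle, for the zero of a linear function.

This method was carried to non-real parameters by Goldberg and Guo~\cite{GG} for
the Ising model, by Bez\'akov\'a, Galanis, Goldberg and
\v{S}tefankovi\v{c}~\cite{BGGS} for the independence polynomial, and by Galanis,
Goldberg and Herrera-Poyatos~\cite{GGH} for the Potts model on planar graphs.
The chromatic polynomial at non-real points was then treated by Bencs, Huijben
and Regts~\cite{BHR}. On the real line, Guo and Zhang~\cite{GZ} recently showed
by different means that approximately counting the $q$-colorings of a planar
graph is NP-hard for every integer $q\geq 4$.

A large part of the work in~\cite{BGGS,GGH,BHR} goes into an algorithm that
builds, in polynomial time, a gadget exponentially close to a prescribed weight.
We show that the main theorem of~\cite{BHR} can be proved without such an
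algorithm.

\subsection{Main results}

Graphs are allowed to have loops and parallel edges. The chromatic polynomial of
$G=(V,E)$ is
\[
Z(G;q)=\sum_{A\subseteq E}(-1)^{|A|}q^{k(A)},
\]
where $k(A)$ counts the components of $(V,A)$. Each algebraic number $q$ gives
rise to two problems.

\medskip\noindent
\begin{tabular}{rl}
Name:& \textsc{$q$-Planar-Abs-Chromatic}\\
Input:& A planar graph $G$.\\
Output:& A rational $\rho$ with $e^{-1/4}\leq \rho/|Z(G;q)|\leq e^{1/4}$.
\end{tabular}

\medskip\noindent
\begin{tabular}{rl}
Name:& \textsc{$q$-Planar-Arg-Chromatic}\\
Input:& A planar graph $G$.\\
Output:& A rational $\rho$ within $1/4$ of $\arg Z(G;q)$ modulo $2\pi$.
\end{tabular}

\medskip\noindent
If $Z(G;q)=0$, every rational number is a valid output. Dropping planarity gives
the problems \textsc{$q$-Abs-Chromatic} and \textsc{$q$-Arg-Chromatic}. Hardness
refers to polynomial-time Turing reductions, with oracle answers of polynomial
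length as usual. We prove the following.

\begin{theorem}[Bencs, Huijben and Regts~\cite{BHR}]\label{thm:main}
Let $q$ be a non-real algebraic number with $|q-1|>1$ or $\Re(q)>3/2$. Then both
\textsc{$q$-Planar-Abs-Chromatic} and \textsc{$q$-Planar-Arg-Chromatic} are
\sharpP-hard.
\end{theorem}

The case of general graphs follows as in~\cite{BHR}, by a shift used by
Sokal~\cite{Sokal}.

\begin{corollary}[\cite{BHR}]
Both \textsc{$q$-Abs-Chromatic} and \textsc{$q$-Arg-Chromatic} are \sharpP-hard
whenever $q$ is algebraic and non-real.
\end{corollary}

\begin{proof}
We need only consider $|q-1|\leq1$, and then $q-3$ satisfies the hypothesis of
Theorem~\ref{thm:main}. The join of $G$ with a triangle has chromatic polynomial
$q(q-1)(q-2)Z(G;q-3)$. So the oracle approximates a fixed nonzero multiple of
$Z(G;q-3)$. The proof of Theorem~\ref{thm:main} consults its oracle only in
Lemma~\ref{lem:test}, where such a factor cancels.
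\end{proof}

\subsection{Proof outline}

Like~\cite{BHR}, we use the oracle to compute $Z(G;q)$ exactly, removing one edge
$e$ at a time. The task is to find an accurate linear relation between the
coordinates of the unknown vector
\[
z=\bigl(Z(G\setminus e;q),\,Z(G/e;q)\bigr).
\]
Attaching gadgets in series or in parallel at the ends of $e$ multiplies $z$ by a
known $2\times2$ matrix. The scalar multiples of these matrices are dense in the
space of all $2\times 2$ matrices.

Take two such matrices $M,M'$ that are close together. A coordinate of $Mz$ can
differ substantially from that of $M'z$, in modulus ratio or in argument, only if
it is small compared with $z$. Thus either oracle can certify that
$\|Mz\|\leq\|z\|/2$. By compactness, a single finite list of pairs $(M,M')$, all
with $|\det M|>1$, contains a certificate for every $z\neq0$.

We attach the gadgets for $M$ and repeat. After $\ell$ rounds the graph has grown
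by $O(\ell)$ edges, and we know a matrix $P$ with $|\det P|>1$ and
$\|Pz\|\leq2^{-\ell}\|z\|$. Because of its determinant, $P$ has a row that is not
small, and this row is the relation we want. Combining the relations over all
edges gives $Z(G;q)$ with exponentially small error. Rounding a few traces then
gives its exact value.

This halving procedure does the work of both the gadget-finding algorithm and
the box shrinking of~\cite{BHR}. Since we never compute a ratio of two
evaluations exactly, we need no tests for vanishing, no heights or root
separation bounds, and no reconstruction of minimal polynomials as in~\cite{KLL}.

Several ingredients come from earlier work. Reducing from Vertigan's theorem
appears in~\cite{GGH}, and doing so at the same point $q$ by telescoping is taken
from~\cite{BHR}. Proposition~\ref{prop:vectors} is a form of the density result
of~\cite{BHR}, with a shorter proof based on the same gadgets; see
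also~\cite{Sokal,BHRzeros}. Gaining precision by iterating a finite family of
maps is an idea from~\cite{BGGS}. There the maps steer a gadget toward a known
target, whereas here they act on the unknown vector and are chosen by the oracle.
Reading off a relation from $P$ is modeled on the continued fraction algorithm.
The final rounding is the classical trace argument for Pisot
numbers~\cite{Salem}; see~\cite{VV} for their complex analogues.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:proof} we state the
halving theorem and deduce Theorem~\ref{thm:main} from it.
Section~\ref{sec:gadgets} establishes density, and Section~\ref{sec:halving} uses
it to prove the halving theorem. Section~\ref{sec:remarks} contains some remarks.

\section{Preliminaries}\label{sec:prelim}

Fix $q$ as in Theorem~\ref{thm:main}. Write $Z(G)=Z(G;q)$ and
$\size(G)=|V|+|E|$. All constants may depend on $q$. By \emph{the oracle} we mean
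an oracle for one of the two problems in Theorem~\ref{thm:main}. Vectors are
columns, and $\|\cdot\|$ denotes the maximum norm on $\C^2$ and its operator
norm. The definition of $Z$ gives $Z(G)=Z(G\setminus e)-Z(G/e)$ for each edge
$e$, as well as
\begin{equation}\label{eq:bound}
|Z(G;x)|\leq 2^{|E|}\max(1,|x|)^{|V|}\qquad(x\in\C).
\end{equation}

\subsection{Series-parallel graphs}

In this paper a \emph{two-terminal graph} is a graph $K$ with an ordered pair of
distinct vertices, its \emph{terminals}, such that $K$ has a plane drawing with
both terminals on the outer face. Merging the terminals gives a planar graph
$K^\circ$. For example, if $e$ is a non-loop edge of a planar graph $G$, then
$K=G\setminus e$ is a two-terminal graph with the ends of $e$ as terminals, and
$K^\circ=G/e$.

The \emph{parallel composition} $K\parallel H$ glues the first terminals of $K$
and $H$ together, and likewise the second terminals. The \emph{series
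composition} $K\bowtie H$ glues the second terminal of $K$ to the first terminal
of $H$ and keeps the other two as terminals. Both are again two-terminal graphs.
A \emph{gadget} is a series-parallel graph, that is, one built from single edges
by these two operations.

\subsection{Interaction vectors}

For a two-terminal graph $K$ put $z(K)=(Z(K),Z(K^\circ))$. Compositions are
easier to describe through the \emph{interaction vector} $w(K)=(a,b)$, defined by
\[
Z(K)=qa+q(q-1)b,\qquad Z(K^\circ)=qa.
\]
Thus $z(K)=Bw(K)$ for a fixed invertible matrix $B$ over $\Q(q)$. The quotient
$a/b$ is the effective edge interaction of~\cite{BHR}; keeping both coordinates
spares us from dividing by zero. Let
\[
D(a,b)=\begin{pmatrix}a&0\\0&b\end{pmatrix},\qquad
S(a,b)=\begin{pmatrix}a&(q-1)b\\b&a+(q-2)b\end{pmatrix},\qquad
F=\begin{pmatrix}1&q-1\\1&-1\end{pmatrix},
\]
and note that $F^2=qI$. We write $\circ$ for the coordinatewise product of
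vectors. The following are the standard series and parallel laws.

\begin{lemma}\label{lem:laws}
Any two-terminal graphs $K,H$ satisfy
\[
w(K\parallel H)=D(w(H))\,w(K),\qquad w(K\bowtie H)=S(w(H))\,w(K).
\]
In particular, $w(K\parallel H)=w(K)\circ w(H)$ and
$Fw(K\bowtie H)=Fw(K)\circ Fw(H)$.
\end{lemma}

\begin{proof}
The displayed identities are between rational functions of $q$ with no poles
outside $\{0,1\}$, so it suffices to check them for integers $q\geq2$. Then the
coordinates of $w$ count the proper colorings that extend a given coloring of the
terminals with equal, respectively distinct, colors. The first identity is now
immediate, and the second follows by summing over the color of the glued vertex.
For the last claim, use $FS(a,b)=D(a+(q-1)b,\,a-b)\,F$.
\end{proof}

\begin{definition}
A \emph{move} $\Phi$ is a finite sequence of operations of the form
$K\mapsto K\parallel H$ or $K\mapsto K\bowtie H$, each with its own fixed gadget
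$H$. A $2\times2$ matrix $M$ over $\Q(q)$ is \emph{realizable} if there are a
move $\Phi$ and a nonzero $c\in\Q(q)$ such that
\[
Mz(K)=c\,z(\Phi K)\qquad\text{for all two-terminal graphs }K.
\]
\end{definition}

Products of realizable matrices are realizable. By Lemma~\ref{lem:laws}, the
matrices $BD(v)B^{-1}$ and $BS(v)B^{-1}$ are realizable whenever $v=c\,w(H)$ for
a gadget $H$ and a nonzero $c\in\Q(q)$.

\subsection{Representing algebraic numbers}

Let $d$ be the degree of $q$. We store an element of the fixed field $\Q(q)$ by
its rational coordinates in the basis $1,q,\dots,q^{d-1}$. It is standard that
field operations, iterated products of numbers or of $2\times2$ matrices,
numerical approximation and comparison of moduli then take polynomial time.

Vertigan~\cite{Vertigan} proved that evaluating the Tutte polynomial $T(G;x,y)$
of planar graphs at a fixed algebraic point is \sharpP-hard, unless
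$(x-1)(y-1)\in\{1,2\}$ or $(x,y)$ is one of $(1,1)$, $(-1,-1)$ and
$(e^{\pm2\pi i/3},e^{\mp2\pi i/3})$. Since
$Z(G)=(-1)^{|V|-k(E)}q^{k(E)}T(G;1-q,0)$ and $q$ is non-real, this includes the
following.

\begin{theorem}[Vertigan~\cite{Vertigan}]\label{thm:vertigan}
Computing $Z(G)$ exactly for planar graphs $G$ is \sharpP-hard.
\end{theorem}

\section{Proof of the main result}\label{sec:proof}

We first explain what has to be done for a single edge. We then do it with the
help of the halving theorem, and finally pass from approximate to exact values.

\subsection{Telescoping}

\begin{lemma}\label{lem:telescope}
Suppose that, given a planar graph $G$, an edge $e$ and an integer $N\geq1$, we
can find in time $\poly(\size(G),N)$ a graph $G'\in\{G\setminus e,G/e\}$ and a
number $r\in\Q(q)$ with
\begin{equation}\label{eq:step}
|r|\leq2\qquad\text{and}\qquad|Z(G)-rZ(G')|\leq2^{-N}.
\end{equation}
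Then, given a planar graph $G$ and $N\geq1$, we can find an element of $\Q(q)$
within $2^{-N}$ of $Z(G)$ in time $\poly(\size(G),N)$.
\end{lemma}

\begin{proof}
Let $G_0=G$ have $m$ edges. Apply the hypothesis $m$ times, with $N+m$ in place
of $N$, to get graphs $G_1,\dots,G_m$ and numbers $r_1,\dots,r_m$. The graph
$G_m$ has no edges, so $Z(G_m)=q^{|V(G_m)|}$ is known, and
\[
|Z(G)-r_1\cdots r_mZ(G_m)|
\leq\sum_{i=1}^m|r_1\cdots r_{i-1}|\,|Z(G_{i-1})-r_iZ(G_i)|
\leq2^m\,2^{-N-m}.\qedhere
\]
\end{proof}

\subsection{Removing an edge}

The next theorem is the core of the argument. Its proof is in
Section~\ref{sec:halving}.

\begin{theorem}[Halving]\label{thm:halving}
There is a finite set $\mathcal M$ of realizable matrices, each with determinant
of modulus greater than $1$, with the following property. Given a two-terminal
graph $K$, one can find $M\in\mathcal M$ with
\[
\|Mz(K)\|\leq\tfrac12\|z(K)\|
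\]
in polynomial time, using $O(1)$ calls to the oracle.
\end{theorem}

\begin{lemma}\label{lem:edge}
With access to the oracle, the hypothesis of Lemma~\ref{lem:telescope} holds.
\end{lemma}

\begin{proof}
If $e$ is a loop, then $Z(G)=0$ and we take $r=0$ and $G'=G\setminus e$.
Otherwise let $K_0=G\setminus e$ and $z=z(K_0)=(Z(G\setminus e),Z(G/e))$.
Using~\eqref{eq:bound}, choose a positive integer $\ell=N+O(\size(G))$ with
$2^{1-\ell}\|z\|\leq2^{-N}$.

For $i=1,\dots,\ell$, apply Theorem~\ref{thm:halving} to $K_{i-1}$ to get a
matrix $M_i$, and let $K_i$ be the result of applying the corresponding move to
$K_{i-1}$. As $\mathcal M$ is finite, $\size(K_i)\leq\size(G)+O(i)$, so this
takes polynomial time. By induction, $M_{i-1}\cdots M_1z$ is a scalar multiple of
$z(K_{i-1})$, so $M_i$ at least halves its norm. Hence $P=M_\ell\cdots M_1$
satisfies
\[
\|Pz\|\leq2^{-\ell}\|z\|\qquad\text{and}\qquad|\det P|>1.
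\]

Compute $P$, let $\alpha$ be an entry of largest modulus, and let $\beta$ be the
other entry in its row. From $2|\alpha|^2\geq|\det P|$ we get $|\alpha|>1/2$.
Name the graphs $\{G',G''\}=\{G\setminus e,G/e\}$ so that the corresponding
coordinate of $Pz$ is $\alpha Z(G'')+\beta Z(G')$. Then
\[
|Z(G'')+(\beta/\alpha)Z(G')|\leq2^{1-\ell}\|z\|\leq2^{-N}.
\]
Deletion--contraction says that $Z(G)=\pm(Z(G')-Z(G''))$ with a known sign. With
the same sign, $r=\pm(1+\beta/\alpha)$ satisfies~\eqref{eq:step}.
\end{proof}

Note that this proof does not require $z$, or either of its coordinates, to be
nonzero.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:round}
There is a constant $C$ such that $Z(G)$ can be computed exactly, in polynomial
time, from a nonempty graph $G$ and any element of $\Q(q)$ within
$2^{-C\size(G)}$ of $Z(G)$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_d$ be the embeddings of $\Q(q)$ in $\C$. As $q$ is
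non-real, we may take $\sigma_1$ to be the identity and $\sigma_2$ to be complex
conjugation. Fix a positive integer $c$ such that $\theta=cq$ is an algebraic
integer. The trace $\Tr=\sum_i\sigma_i$ takes integer values on $\Z[\theta]$.

We first fix a nonzero $\eta\in\Z[\theta]$ with $|\sigma_i(\eta)|\leq1/2$ for all
$i\geq3$. To see that one exists, note that $\sigma_3,\dots,\sigma_d$ are real or
come in conjugate pairs, so the map $(\sigma_3,\dots,\sigma_d)$ takes values in a
real vector space of dimension $d-2$. It sends the $R^d$ numbers
$\sum_{j<d}u_j\theta^j$ with $u_j\in\{1,\dots,R\}$ into a ball of radius $O(R)$,
which is covered by $O(R^{d-2})$ sets of diameter at most $1/2$. For large $R$
two of the numbers land in the same set, and we take $\eta$ to be their
difference.

Let $G$ have $n$ vertices, and put $\xi=c^n\eta^kZ(G)$ for an integer $k\geq0$.
Since $Z(G;x)$ is an integer polynomial of degree at most $n$, we have
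$\xi\in\Z[\theta]$ and $\sigma_i(Z(G))=Z(G;\sigma_i(q))$. By~\eqref{eq:bound} we
can choose $k=O(\size(G))$ so that $|\sigma_i(\theta^j\xi)|\leq1/(4d)$ for all
$i\geq3$ and $0\leq j<d$. Then
\[
\bigl|\Tr(\theta^j\xi)-2\Re(\theta^j\xi)\bigr|<\tfrac14\qquad(0\leq j<d).
\]
The known factors $\theta^jc^n\eta^k$ have modulus at most $2^{O(\size(G))}$. So
if $C$ is large enough, the given approximation yields each $2\Re(\theta^j\xi)$
to within $1/4$, and rounding yields the integers $\Tr(\theta^j\xi)$.

The trace form is nondegenerate, so $x\mapsto(\Tr(\theta^jx))_{0\leq j<d}$ is a
fixed invertible $\Q$-linear map from $\Q(q)$ to $\Q^d$. We apply its inverse to
obtain $\xi$, and divide by $c^n\eta^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be planar. By Lemmas~\ref{lem:edge} and~\ref{lem:telescope}, the oracle
lets us approximate $Z(G)$ to within $2^{-C\size(G)}$ in polynomial time.
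Lemma~\ref{lem:round} then gives $Z(G)$ exactly. The result follows from
Theorem~\ref{thm:vertigan}.
\end{proof}

\section{Constructing series-parallel gadgets}\label{sec:gadgets}

In this section we show that realizable matrices are dense. The statement is
purely qualitative: we need neither a bound on the size of the gadgets nor a
method for finding them.

Let $W\subseteq\C^2$ be the closure of the set of vectors $c\,w(H)$, where $H$ is
a gadget and $c\in\Q(q)$ is nonzero.

\begin{proposition}\label{prop:vectors}
We have $W=\C^2$.
\end{proposition}

\begin{proof}
The field $\Q(q)$ contains $\Q+\Q q$, which is dense in $\C$. Hence the closed
sets $W$ and $FW$ are invariant under multiplication by complex scalars. By
Lemma~\ref{lem:laws} each of them is closed under $\circ$. Since $F^2=qI$, the
matrix $F$ interchanges them.

A single edge has $w=(0,1)$ and $Fw=(q-1,-1)$, and a path with two edges has
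$w=(q-1,q-2)$. Thus
\[
(1-q,\,1)\in FW\qquad\text{and}\qquad\Bigl(\frac{q-1}{q-2},\,1\Bigr)\in W.
\]
Both first coordinates are non-real, and $\Re(q)>3/2$ is equivalent to
$|q-1|>|q-2|$. So one of the sets $W,FW$ contains a vector $(\lambda,1)$ with
$\lambda$ non-real and $|\lambda|>1$. Call the other set $U$. It suffices to show
that $U=\C^2$.

For each $n\geq1$, the set $U$ contains
\[
\frac{1}{\lambda^n-1}\,F(\lambda^n,1)=(1+v_n,\,1),
\qquad\text{where }v_n=\frac{q}{\lambda^n-1}\longrightarrow0.
\]
Let $n\to\infty$ along a subsequence on which $v_n/|v_n|$ converges, say to
$\omega$. Fix an integer $j\geq0$ and a real $t\geq0$, and put
$p_n=1+\lfloor t/|v_n|\rfloor$. Since $p_n|v_n|\to t$ and
$v_{n+j}/v_n\to\lambda^{-j}$, we get
\[
(1+v_{n+j})^{p_n}\longrightarrow\exp(t\omega\lambda^{-j}).
\]
Therefore $(\exp(t\omega\lambda^{-j}),1)\in U$.

As $\lambda$ is non-real, the rays through
$\omega,\omega\lambda^{-1},\omega\lambda^{-2},\dots$ turn around the origin by a
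fixed angle of absolute value strictly between $0$ and $\pi$. Every $\zeta\in\C$
lies between two consecutive rays, so
$\zeta=t\omega\lambda^{-j}+t'\omega\lambda^{-j-1}$ for some $j,t,t'\geq0$. Hence
$(e^\zeta,1)\in U$ for all $\zeta$. The multiples of these vectors are dense in
$\C^2$, so $U=\C^2$.
\end{proof}

\begin{proposition}\label{prop:matrices}
The realizable matrices are dense in $\C^{2\times2}$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the closure of $\{B^{-1}MB: M\text{ realizable}\}$. It is closed
under products, and by Proposition~\ref{prop:vectors} it contains $D(v)$ and
$S(v)$ for all $v\in\C^2$. It suffices to show that $\Gamma$ contains every
matrix $A=(a_{ij})$ with no zero entry. Choose $y\in\C$ with
\[
\frac{y(y+q-2)}{q-1}=\frac{a_{11}a_{22}}{a_{12}a_{21}}.
\]
Then $S(y,1)=(s_{ij})$ has no zero entry, and the equation says that the matrix
$(a_{ij}/s_{ij})$ is singular. So $a_{ij}/s_{ij}=u_iv_j$ for some $u,v\in\C^2$,
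and $A=D(u)\,S(y,1)\,D(v)\in\Gamma$.
\end{proof}

\section{Halving: a proof of Theorem~\ref{thm:halving}}\label{sec:halving}

All we ask of the oracle is to tell a ratio near $-10$ from a ratio near $1$. We
choose $-10$ because it is far from $1$ in both modulus and argument.

\begin{lemma}\label{lem:test}
Fix nonzero $c,c'\in\C$. There is a polynomial-time test that takes planar graphs
$G,G'$, makes two oracle calls, and behaves as follows, where $\xi=cZ(G)$ and
$\xi'=c'Z(G')$:
\begin{enumerate}
\item[(a)] if $|\xi'+10\xi|<|\xi|$, it accepts;
\item[(b)] if $|\xi'-\xi|<|\xi|/2$, it rejects.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho,\rho'$ be the oracle's answers for $G,G'$. In cases (a) and (b) both
$\xi$ and $\xi'$ are nonzero, so these answers are reliable.

For the modulus oracle, fix a rational $\gamma$ within a factor $e^{0.1}$ of
$|c'/c|$. Then $\gamma\rho'/\rho$ is within a factor $e^{0.6}<2$ of $|\xi'/\xi|$.
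It is therefore above $9/2$ in case (a) and below $3$ in case (b). We accept if
and only if $\gamma\rho'>4\rho$.

For the argument oracle, fix a rational $\gamma$ within $0.1$ of $\arg(c'/c)$.
Then $\rho'-\rho+\gamma$ is within $0.6$ of $\arg(\xi'/\xi)$ modulo $2\pi$. This
argument is within $\pi/6$ of $\pi$ in case (a), and within $\pi/6$ of $0$ in
case (b). So $\cos(\rho'-\rho+\gamma)$ is below $-0.4$ in case (a) and above
$0.4$ in case (b). We compute it to within $0.1$ and accept if and only if the
result is negative.
\end{proof}

Call a pair $(M,M')$ of $2\times2$ matrices \emph{admissible} if $|\det M|>1$ and
$\|M'-M\|<1/4$. Say that the pair \emph{catches} a vector $z\in\C^2$ if
\[
|(M'z)_j+10(Mz)_j|<|(Mz)_j|\qquad\text{for }j=1,2.
\]

\begin{lemma}\label{lem:list}
There is a finite list of admissible pairs of realizable matrices such that every
nonzero $z\in\C^2$ is caught by a pair on the list.
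\end{lemma}

\begin{proof}
Fix $z\neq0$ and extend it to a basis $z,u$. For $\delta>0$, define complex
matrices $M,M'$ by
\[
Mz=(\delta,\delta),\qquad M'z=-10(\delta,\delta),\qquad Mu=M'u=(\delta^{-2},0).
\]
This pair catches $z$. As $\delta\to0$ we have $\|M'-M\|\to0$, while $|\det M|$ is
a positive constant times $1/\delta$. So the pair is admissible for small
$\delta$. All the inequalities involved are strict, so by
Proposition~\ref{prop:matrices} some admissible pair of realizable matrices also
catches $z$.

The set of vectors caught by a given pair is open and invariant under nonzero
scalars. By compactness, finitely many of these sets cover the unit sphere, and
hence all of $\C^2\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:halving}]
Fix a list as in Lemma~\ref{lem:list}, together with a move and a scalar for each
matrix on it. These finitely many data depend only on $q$ and are built into the
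algorithm. Let $\mathcal M$ consist of the first members of the pairs.

Given $K$, write $z=z(K)$. If a matrix $M$ has move $\Phi$ and scalar $c$, then
the coordinates of $Mz$ are $cZ(\Phi K)$ and $cZ((\Phi K)^\circ)$. Both graphs
are planar and have size at most $\size(K)+O(1)$. So for each pair $(M,M')$ on
the list and each $j\in\{1,2\}$ we can run the test of Lemma~\ref{lem:test} with
$\xi=(Mz)_j$ and $\xi'=(M'z)_j$.

If both tests accept for some pair $(M,M')$, we output $M$. Since
Lemma~\ref{lem:test}(b) cannot apply to an accepting test,
\[
|(Mz)_j|\leq2\,|(M'z)_j-(Mz)_j|\leq2\,\|M'-M\|\,\|z\|\leq\tfrac12\|z\|
\qquad(j=1,2),
\]
as required. If there is no such pair, then by Lemma~\ref{lem:test}(a) no pair on
the list catches $z$. In that case $z=0$, and we output any $M\in\mathcal M$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\paragraph{Size of the reduction}
Each edge of $G$ takes $O(\size(G))$ rounds of halving. The whole reduction
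therefore makes $O(\size(G)^2)$ oracle calls, all on graphs of size
$O(\size(G))$.

\paragraph{The remaining non-real points}
The assumption that $|q-1|>1$ or $\Re(q)>3/2$ was used only to find $\lambda$ in
Proposition~\ref{prop:vectors}. Moreover, the proof is unchanged if every
two-terminal graph is allowed as a gadget. So the conclusion of
Theorem~\ref{thm:main} holds at a non-real algebraic $q$ as soon as one
two-terminal graph $H$ has $w(H)$ or $Fw(H)$ equal to a nonzero multiple of
$(\lambda,1)$, with $\lambda$ non-real and $|\lambda|>1$. It is asked
in~\cite{BHR} whether the planar problems are hard at every non-real algebraic
$q$. We do not settle this question.

\paragraph{The random cluster model}
The paper~\cite{BHR} also treats
$Z(G;q,y)=\sum_{A\subseteq E}(y-1)^{|A|}q^{k(A)}$, for algebraic $q,y$ that are
not both real and with $q\notin\{0,1,2\}$. Define $w$ from this function, so that
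an edge has $w=(y,1)$. The hardness criterion of~\cite{BHR} requires a gadget $H$
for which $w(H)$ or $Fw(H)$ is a nonzero multiple of $(\lambda,1)$ with
$|\lambda|>1$. Our proof gives this criterion too, after the following changes.
\begin{itemize}
\item Work in the field $\Q(q,y)$. In Lemma~\ref{lem:laws}, count all colorings,
with a factor $y$ for each monochromatic edge. In Lemma~\ref{lem:round}, let
$\theta$ be an algebraic integer generating the field, choose $c$ with
$cq,cy\in\Z[\theta]$, and replace $c^n$ by $c^{\size(G)}$.
\item Use the recurrence $Z(G)=Z(G\setminus e)+(y-1)Z(G/e)$, with $r=y$ for a
loop. The base $2$ in~\eqref{eq:bound} and the bound on $|r|$ both become
$1+|y-1|$, so Lemma~\ref{lem:telescope} uses precision $N+O(m)$.
\item Vertigan's theorem still applies, because the hypothesis rules out $y=1$
and $(q,y)=(3,e^{\pm2\pi i/3})$. Indeed, at those points induction shows that all
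$w(H)$ and $Fw(H)$ are multiples of $(1,0)$ or of $(y^j,1)$ for an integer $j$.
\item If $\lambda$ is real, replace it by $\mu\lambda^k$ for a large $k$, where
$\mu$ is non-real and $(\mu,1)$ lies in the same set, $W$ or $FW$. In $W$, take
$\mu=y$ if $y$ is non-real. Otherwise take $\mu=1+(y-1)^2/(2y+q-2)$, which comes
from the path with two edges. In $FW$, do the same with $1+q/(y-1)$ in place of
$y$ and two parallel edges in place of the path.
\end{itemize}

\end{document}
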